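\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\Hp}{\mathcal H^+}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Rt}{\widetilde{\mathbb R}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathscr F}
\newcommand{\U}{\mathscr U}
\newcommand{\Gb}{\mathscr G}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\Diff}{Diff}
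\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Canonical pin structures for families of spin 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adachi proved that $T_B\X\oplus\pi^*\Hp(\X)$ has a canonical spin structure for every smooth family $\pi\colon\X\to B$ of homotopy $K3$ surfaces. We extend this to fibers with vanishing Seiberg--Witten invariants. The same bundle has a canonical pin structure if the fiber is a homotopy $K3\#(S^2\times S^2)$ or a connected sum of three homotopy $K3$ surfaces. If the fiber is a homotopy $K3\#K3$, then $\Hp(\X)$ itself has one. We show that this list is complete among connected sums of copies of $K3$ and $S^2\times S^2$. As an application, the boundary Dehn twist of the punctured $K3\#K3\#K3$ is smoothly nontrivial. For an arbitrary spin fiber of negative signature, we prove that $w_i(\pi^*\Hp(\X)-\Lambda^+T_B\X)=0$ for $i\ge b^+-2$.
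\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth family $X\to\X\xrightarrow{\pi}B$ of closed oriented 4-manifolds with a fiberwise metric carries two vector bundles of different origin. One is the tangent bundle along the fibers, $T_B\X$. The other is the bundle $\Hp(\X)\to B$ of self-dual harmonic 2-forms, whose isomorphism class depends only on the action of $\pi_1(B)$ on cohomology.

Seiberg--Witten theory can tie these bundles together. For homotopy $K3$ surfaces, Adachi \cite{Ad1} identified their obstructions to being spin, at the level of gerbes. In \cite{Ad2} he treated homology tori of odd determinant and asked whether other spin 4-manifolds behave in this way. As he explains there, his construction requires $b^+=3$ and an odd Seiberg--Witten invariant. We give examples that satisfy neither condition, and we settle the question for the standard simply connected spin 4-manifolds.

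\subsection{Main results}

We state the central result here and the others in Section~\ref{sec:statements}. Recall that the obstruction to a $Pin^+$ structure is $w_2$, and the obstruction to a $Pin^-$ structure is $w_2+w_1^2$.

\begin{theorem}\label{thm:intro}
Let $X\to\X\xrightarrow{\pi}B$ be an oriented smooth family over a CW complex, with a fiberwise metric.
\begin{enumerate}
\item If $X$ is a homotopy $K3\#(S^2\times S^2)$, then $T_B\X\oplus\pi^*\Hp(\X)$ has a canonical $Pin^+$ structure.
\item If $X$ is a homotopy $K3\#K3$, then $\Hp(\X)$ has a canonical $Pin^-$ structure.
\item If $X$ is the connected sum of a homotopy $K3$ and a homotopy $K3\#K3$, then $T_B\X\oplus\pi^*\Hp(\X)$ has a canonical $Pin^-$ structure.
\end{enumerate}
An orientation of $\Hp(\X)$ turns each of these into a spin structure.
\end{theorem}

The list cannot be lengthened within the connected sums of copies of $K3$ and $S^2\times S^2$. For each such manifold, Theorem~\ref{thm:class} determines all linear relations among $w_1(\Hp)^2$, $w_2(\Hp)$ and the obstruction to a spin structure on $T_B\X$. Apart from Adachi's theorem and two cases in which $\Hp$ has rank at most one, the only relations are those given by Theorem~\ref{thm:intro}.

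In higher degrees, a relation survives for every spin fiber of negative signature. The Stiefel--Whitney classes behave as if $\Lambda^+T_B\X$ were a subbundle of $\pi^*\Hp(\X)$ (Theorem~\ref{thm:general}).

We do not know whether (3) holds for a homotopy $K3\#K3\#K3$ that does not split as stated. Remark~\ref{rem:other} shows that the formal properties of the monopole map do not suffice to decide this.

\subsection{Comparison with previous work}

Our starting point is the following theorem. It refines the result of Baraglia--Konno \cite{BK} that $w_2(\Hp(\X))=0$ for families of homotopy $K3$ surfaces with $T_B\X$ spin.

\begin{theorem}[{Adachi \cite[Theorem 1.1]{Ad1}}]
For an oriented smooth family of homotopy $K3$ surfaces, $T_B\X\oplus\pi^*\Hp(\X)$ has a canonical spin structure.
\end{theorem}

The Seiberg--Witten invariants of the manifolds in Theorem~\ref{thm:intro} all vanish, so we use the $Pin(2)$-equivariant homotopy theory of the monopole map in their place. The second earlier result concerns general spin fibers.

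\begin{theorem}[{Baraglia \cite[Section 5]{Ba21}, \cite{Ba23}}]\label{thm:baraglia}
If $\sigma(X)<0$, $b_1(X)=0$ and $T_B\X$ has a spin structure, then $w_i(\Hp(\X))=0$ for $i\ge b^+(X)-2$.
\end{theorem}

Theorem~\ref{thm:general} removes the hypothesis that $T_B\X$ is spin, and its proof is a twisted form of Baraglia's Euler class argument. A twisted $Pin(2)$-symmetry was used by Lin--Majewski--Rzemieniecki \cite{LMR} when the twist has an integral lift. They prove $w_2(T_B\X)^2=0$ for fibers homeomorphic to $E(4)$ over simply connected 4-manifolds. Theorem~\ref{thm:general} gives this vanishing over every simply connected base when $b^+\le6$. It does not contain their case, in which $b^+=7$.

Over $S^2$, the question of whether $T_B\X$ is spin is a question about the boundary Dehn twist. This twist is known to be nontrivial for $K3$ \cite{BK,KM} and for $K3\#(S^2\times S^2)$ \cite{Lin}. See \cite{Ti} for $K3\#K3$, and \cite{Ko} for many sums of two elliptic surfaces. Corollary~\ref{cor:dehn} adds $K3\#K3\#K3$, to which the criteria of \cite{Ko} do not apply.

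Several of our tools come from earlier work. The use of $\eta^3\ne0$ in case (2) goes back to Kronheimer--Mrowka \cite{KM}; see also \cite{Ba26}. The rigidity of the monopole class of a homotopy $K3\#K3$ was first observed by Furuta--Kametani--Minami \cite{FKM}. The study of $Pin(2)$-maps through the cells of Thom spectra over $BPin(2)$ follows Hopkins--Lin--Shi--Xu \cite{HLSX}.

\subsection{Outline of the proof}

The proof of Theorem~\ref{thm:intro} has three steps.
\begin{enumerate}
\item A family gives a section of a bundle whose fiber is a space $\F$ of $Pin(2)$-maps between spheres. This does not require $T_B\X$ to be spin, because $-1\in Pin(2)$ acts trivially on $\F$.
\item We compute $\pi_0$ and $\pi_1$ of $\F$ far enough to find a distinguished double cover of the relevant component. The loop obtained by rotating $\Hp$ does not lift to a loop in this cover.
\item Pulling the double cover back along the section trivializes a gerbe on $B$. The symmetries of one explicit quadratic map tell us which gerbe it is.
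\end{enumerate}
The delicate point is step (2) for three $K3$ summands. There the loop has nonequivariant class $\eta^4=0$, and we detect it with the first four cells of $BPin(2)$.

\subsection{Organization of the paper}

Section~\ref{sec:statements} contains the precise statements. Section~\ref{sec:twisted} introduces twisted monopole maps and studies their Stiefel--Whitney classes. Section~\ref{sec:space} computes the homotopy groups of $\F$, and Section~\ref{sec:triv} constructs the trivialization. Section~\ref{sec:proofs} proves the main theorems.

\section{Statement of the main theorems}\label{sec:statements}

Cohomology has coefficients in $\Z/2$. By a gerbe we mean the $O(1)$-gerbe of local lifts of a principal bundle through a central extension by $\{\pm1\}$. A trivialization is a global lift. One exists if and only if the class of the gerbe in $H^2$ vanishes, and the isomorphism classes of trivializations then form a torsor over $H^1$.

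Let $(X,\s)$ be a closed connected spin 4-manifold. We say that it has \emph{type} $(k,n)$ if $\sigma(X)=-16k$ and $b^+(X)=n$. Let $\Diff^+(X,[\s])$ be the group of orientation-preserving diffeomorphisms that preserve the isomorphism class of $\s$. Their lifts to $\s$ form a central extension
\[
1\to\{\pm1\}\to\Diff^+(X,\s)\to\Diff^+(X,[\s])\to1 .
\]

\begin{definition}
A \emph{family} is a bundle $X\to\X\xrightarrow{\pi}B$ over a CW complex, with structure group $\Diff^+(X,[\s])$ and a fiberwise metric. We write $\Gb_\X$ for the gerbe of lifts to $\Diff^+(X,\s)$, and $\alpha\in H^2(B)$ for its class. We write $\Gb^\pm_{\Hp}$ for the gerbe of $Pin^\pm$ structures on $\Hp=\Hp(\X)$.
\end{definition}

If $H^1(X)=0$, every oriented smooth bundle has this structure group. A local lift gives a local spin structure on $T_B\X$, so $\pi^*\alpha=w_2(T_B\X)$.

\begin{theorem}\label{thm:main}
The following hold for every family with fiber $(X,\s)$.
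\begin{enumerate}
\item[(I)] If $X$ has type $(1,4)$, there is a canonical isomorphism $\Gb_\X\cong\Gb^+_{\Hp}$. In particular $w_2(\Hp)=\alpha$.
\item[(II)] If $X$ has type $(2,6)$, there is a canonical trivialization of $\Gb^-_{\Hp}$. In particular $w_2(\Hp)=w_1(\Hp)^2$.
\item[(III)] If $b_1(X)=0$ and $X=Y\#Z$, with $Y$ of type $(1,3)$ and $Z$ of type $(2,6)$, there is a canonical isomorphism $\Gb_\X\cong\Gb^-_{\Hp}$. In particular $w_2(\Hp)=w_1(\Hp)^2+\alpha$.
\end{enumerate}
\end{theorem}

In (III), the family is not assumed to respect the splitting of $X$.

\begin{remark}\label{rem:canonical}
The word ``canonical'' has the following meaning. The monopole map singles out an isomorphism class of trivializations for every family, compatibly with pullbacks and changes of metric. The only convention involved is one sign, independent of $X$, which is fixed in Section~\ref{sec:triv}. Now take a representative on the universal family. The spaces of classifying maps and of metrics are contractible, so every family receives an actual trivialization, functorially in maps of families. Another representative gives a naturally isomorphic functor.
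\end{remark}

For $k\in\Z$ and $l\ge0$, let $X_{k,l}$ be the connected sum of $|k|$ copies of $K3$ and $l$ copies of $S^2\times S^2$. The orientation of $K3$ is reversed if $k<0$.

\begin{theorem}\label{thm:class}
\leavevmode
\begin{enumerate}
\item The linear relations among $w_1^2=w_1(\Hp)^2$, $w_2=w_2(\Hp)$ and $\alpha$ in $H^2(B\Diff^+(X_{k,l}))$ are generated by the following.
\begin{center}
\begin{tabular}{ll}
\toprule
$S^4$ & $w_1^2=0,\quad w_2=0$\\
$S^2\times S^2$ & $w_2=0$\\
$K3$ & $w_1^2=0,\quad w_2=\alpha$\\
$K3\#(S^2\times S^2)$ & $w_2=\alpha$\\
$K3\#K3$ & $w_2=w_1^2$\\
$K3\#K3\#K3$ & $w_2=w_1^2+\alpha$\\
every other $X_{k,l}$ & none\\
\bottomrule
\end{tabular}
\end{center}
\item Suppose that $(k,l)$ is not $(1,0)$, $(1,1)$ or $(3,0)$. Then there is a family over $\RP^2$, with fiber homeomorphic to $X_{k,l}$, for which $\Hp$ is orientable and $T_B\X\oplus\pi^*\Hp$ is not spin. Unless $(k,l)=(3,1)$, the fiber can be taken to be $X_{k,l}$ itself.
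\end{enumerate}
\end{theorem}

The next theorem makes no assumption on $b_1$, $b^+$ or the Seiberg--Witten invariants. Let $\Lambda^+T_B\X$ denote the rank 3 bundle of self-dual 2-forms along the fibers.

\begin{theorem}\label{thm:general}
Suppose that $\sigma(X)<0$. For every family with fiber $(X,\s)$,
\[
w_i\bigl(\pi^*\Hp-\Lambda^+T_B\X\bigr)=0\qquad\text{for all } i\ge b^+(X)-2 .
\]
For each value $b^+\ge3$, there is a family for which the class with $i=b^+-3$ is nonzero.
\end{theorem}

\begin{corollary}\label{cor:dehn}
Let $X$ be as in \textup{(I)} or \textup{(III)}, for example $X=K3\#K3\#K3$. The boundary Dehn twist of $X\setminus\operatorname{Int}D^4$ is not smoothly isotopic to the identity relative to the boundary.
\end{corollary}

\section{Twisted monopole maps}\label{sec:twisted}

Let $G=Pin(2)=\T\cup j\T$, where $\T=U(1)$. It acts on $\HH$ by right multiplication, and on $\Rt=\R$ through $G/\T=\{\pm1\}$. Fix $k\ge1$ and $n\ge0$. For $a>k$ and $m\ge2$, put
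\[
V=\HH^a\oplus\Rt^m,\qquad W=\HH^{a-k}\oplus\Rt^m\oplus\Rt^n .
\]
Let $\F=\F_{k,n}$ be the space of pointed $G$-maps $S^V\to S^W$ whose restriction to $S^{V^\T}=S^{\Rt^m}$ is the inclusion. The group
\[
\widetilde\Gamma=Sp(a)\times Sp(a-k)\times O(m)\times O(n)
\]
acts on $\F$ by conjugation. The element $(-1,-1,1,1)$ acts on $V$ and $W$ in the same way as $-1\in G$, so it acts trivially on $\F$. Let $\Gamma$ be the quotient of $\widetilde\Gamma$ by this element.

\begin{definition}
A \emph{twisted monopole map} of type $(k,n)$ over $B$ is a principal $\Gamma$-bundle $P\to B$ together with a section $f$ of $P\times_\Gamma\F$. We write $\alpha\in H^2(B)$ for the obstruction to lifting $P$ to $\widetilde\Gamma$. We write $U$ and $H$ for the associated real bundles of ranks $m$ and $n$.
\end{definition}

Local lifts of $P$ give quaternionic bundles $V_\HH$ and $W_\HH$. Their gluing maps satisfy the cocycle condition only up to a sign cocycle representing $\alpha$. We call such bundles \emph{twisted}. A \emph{suspension} of $(P,f)$ is obtained by adding one twisted quaternionic bundle and one real bundle to both source and target, and extending $f$ by the identity.

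An $SO(3)$-bundle $\Lambda$ with $w_2(\Lambda)=\alpha$ gives a twisted quaternionic line bundle $\LL$, glued from its local spinor bundles. The fiber of $BSO(3)\to K(\Z/2,2)$ is 3-connected. Hence such an $\LL$ exists, and can be extended from any subcomplex, when $\dim B\le3$.

\subsection{Finite-dimensional approximation}

\begin{proposition}\label{prop:fda}
Let $\X\to B$ be a family over a finite complex, with fiber of type $(k,n)$ and $k\ge1$. Suppose that $\alpha=w_2(\Lambda)$ for some $SO(3)$-bundle $\Lambda$. Then the Seiberg--Witten equations give a twisted monopole map $(P,f)$ with $H=\Hp$, and an identification of $\Gb_\X$ with the gerbe of lifts of $P$ to $\widetilde\Gamma$. If $\dim B\le2$, these data are unique up to suspension and homotopy. They are compatible with pullback.
\end{proposition}

\begin{proof}
Choose local lifts of the family to $\Diff^+(X,\s)$. Fiberwise, put
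\[
\mathscr V=L^2_5(i\,d^*\Omega^2)\oplus L^2_5(S^+),\qquad
\mathscr W=L^2_4(i\Omega^+)\oplus L^2_4(S^-).
\]
The spinor parts are twisted quaternionic Hilbert bundles. Let $D$ be the sum of $d^+$ and the spin Dirac operator, and let
\[
F=D+Q,\qquad Q(\beta,\phi)=(-q(\phi),\,\beta\cdot\phi),
\]
where $q$ is the usual quadratic map.

This is the monopole map of Bauer--Furuta, restricted to the fiber over the spin connection and to coexact 1-forms. It is $G$-equivariant, $D$ is Fredholm, and $Q$ is compact. Preimages of bounded sets are bounded \cite[Proposition 3.1]{BF}, uniformly over the compact base. Since $F$ commutes with $-1\in G$, it is compatible with the twisted gluing. On 1-forms $D$ is injective with cokernel $\Hp$, and on spinors its quaternionic index is $k$.

The bundle of quaternionic isometries $\LL\otimes_\R\ell^2\to L^2_4(S^-)$ is untwisted. Its fiber is contractible by Kuiper's theorem (see \cite{DD} for the strong topology), so it has a section. In the same way we trivialize the image of $d^+$. These choices give an exhausting sequence of subbundles
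\[
W_N=\LL^{\oplus N}\oplus\Rt^N\oplus\Hp\subset\mathscr W .
\]

We now apply the approximation lemma \cite[Lemma 2.3]{BF}. For large $N$, it says that $V_N=D^{-1}(W_N)$ is a subbundle and that $F(V_N)$ misses the unit sphere of $W_N^\perp$. The complement of this sphere retracts onto $S^{W_N}$, and we obtain $f_N\colon S^{V_N}\to S^{W_N}$. The lemma also gives a homotopy from $f_{N+1}$ to the suspension of $f_N$. The retraction and the homotopy are given by explicit fiberwise formulas that commute with $G$, so they are defined in the twisted setting.

On $\T$-fixed points $Q$ vanishes. Thus $f_N$ equals $d^+$ there, and the homotopy is stationary there. Identify $V_N^\T$ with its image under $d^+$, and let $P$ be the bundle of frames modulo the common sign on the quaternionic parts. A local lift of the family is then a local lift of $P$, and the automorphism $-1$ corresponds to $-1$.

If $\dim B\le2$, any two choices of the metric, of $\LL$ and of the Hilbert trivializations extend over $B\times[0,1]$. Approximating over this cylinder proves uniqueness. Pulling back all the choices proves the last assertion.
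\end{proof}

\subsection{Stiefel--Whitney classes}

\begin{proposition}\label{prop:div}
Let $(P,f)$ be a twisted monopole map of type $(k,n)$ over a finite complex $B$, and let $\Lambda$ be an $SO(3)$-bundle with $w_2(\Lambda)=\alpha$. Then $w_i(H-\Lambda)=0$ for $i\ge n-2$.
\end{proposition}

\begin{proof}
The quotient $\widehat B=S(\LL^{\oplus\infty})/G$ is an untwisted bundle over $B$ with fiber $BG$. By the Borel construction, the twisted bundles $\LL$, $V_\HH$, $W_\HH$ give ordinary real vector bundles $\widehat\LL$, $\widehat V_\HH$, $\widehat W_\HH$ over $\widehat B$. Likewise $\Rt$ gives a line bundle $L$. Put $t=w_1(L)$ and $v=w_4(\widehat\LL)$. We have $H^*(BG)=(\Z/2)[t,v]/(t^3)$. By the Leray--Hirsch theorem, $H^*(\widehat B)$ is free over $H^*(B)$ on the classes $t^pv^q$ with $0\le p\le2$ and $q\ge0$.

The structure group of $\widehat\LL$ is $(Sp(1)\times G)/\{\pm1\}\subset SO(4)$. Its two bundles of (anti-)self-dual 2-forms are $\Lambda$ and the bundle $\Lambda'$ associated with the conjugation action of $G$ on $\Imag\HH$. Hence $w_2(\Lambda')=w_2(\Lambda)$. Applying $Sq^1$ gives $w_3(\Lambda')=w_3(\Lambda)$. The line $\R i\subset\Imag\HH$ shows that $L\subset\Lambda'$, so
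\[
z(t):=t^3+w_2(\Lambda)t+w_3(\Lambda)=w_3(\Lambda'\otimes L)=0 .
\]
It follows that $H^*(\widehat B)$ is the polynomial ring $R[v]$ over $R=H^*(B)[t]/(z(t))$.

The mod 2 Euler classes $e(\widehat V_\HH)$ and $e(\widehat W_\HH)$ have degrees $4a$ and $4(a-k)$. On a fiber they restrict to $v^a$ and $v^{a-k}$. So they are monic polynomials in $v$, of degrees $a$ and $a-k$.

The section $f$ induces a fiberwise map of sphere bundles over $\widehat B$. It pulls the Thom class of the target back to $\gamma$ times the Thom class of the source, for some $\gamma\in R[v]$. On the sphere bundle of $U\otimes L$ it is the inclusion. Restricting to this sphere bundle gives
\[
\gamma\, e(\widehat V_\HH)=e(\widehat W_\HH)\,e(H\otimes L),\qquad
e(H\otimes L)=\sum_i w_i(H)t^{n-i}\in R .
\]
The right side of the first equation has degree at most $a-k<a$ in $v$. Therefore $\gamma=0$, and then $e(H\otimes L)=0$ in $R$.

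Thus $\sum_i w_i(H)t^{n-i}=z(t)y(t)$ in $H^*(B)[t]$, with $y$ homogeneous of total degree $n-3$. Setting $t=1$ gives $w(H)=w(\Lambda)\,y(1)$, and $y(1)$ has no terms of degree greater than $n-3$.
\end{proof}

\section{The space of monopole maps}\label{sec:space}

In this section $(k,n)$ is one of $(1,3)$, $(1,4)$, $(2,6)$ and $(3,9)$. Put $\xi=n\Rt-k\HH$. A map $f\in\F$ has a stable class $[f]\in\pi_0^G(S^\xi)$, which is unchanged by suspension. We write $\eta\in\pi_1^s$ and $\nu\in\pi_3^s$ for the Hopf classes. Thus $\pi_2^s=\Z/2\cdot\eta^2$, $\pi_3^s=\Z/24\cdot\nu$ and $\eta^3=12\nu$.

The proper map
\[
\mu\colon\HH\to\Imag\HH=\Rt^3,\qquad \mu(q)=qi\bar q,
\]
is $G$-equivariant, and its underlying stable class is $\eta$. We also write $\mu$ for its equivariant stable class. Let $f_0\in\F$ be the product of $k$ copies of $\mu$ and the identity of $\HH^{a-k}\oplus\Rt^m$, followed by the inclusion $\Rt^{3k}\subset\Rt^n$. Let $\F_0$ be the path component of $f_0$.

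\subsection{Reduction to a Thom spectrum}

Let $T=T_{k,n}=(EG_+\wedge S^\xi)^G$. The adjoint representation of $G$ is $\Rt$. By the Adams isomorphism \cite[Chapter II]{LMS}, $T$ is therefore the Thom spectrum of $(n+1)\Rt-k\HH$ over $BG$.

The space $BG$ is an $\RP^2$-bundle over $\mathbb{HP}^\infty$. It has one cell in each dimension $p\not\equiv3\pmod4$. Let $e_p$ be the corresponding cell of $T$, which has dimension $p+n+1-4k$. Let $T^{(p)}$ be the part of $T$ over the $p$-skeleton. We shall often use the following property.

\begin{enumerate}
\item[(M)] Multiplication by an equivariant stable class $\zeta$ preserves the filtration $T^{(p)}$. On each sphere $T^{(p)}/T^{(p-1)}$ it is, up to sign, multiplication by the underlying class of $\zeta$.
\end{enumerate}

Indeed, the filtration comes from the skeleta of $EG$, and its quotients are induced from the trivial subgroup.

\begin{lemma}\label{lem:stable}
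For $i=0,1$, the map $\pi_iT\to\pi_i^G(S^\xi)$ is injective. Stabilization identifies $\pi_0\F$ with the coset $[f_0]+\pi_0T$, and $\pi_1(\F,f)$ with $\pi_1T$ for every $f\in\F$.
\end{lemma}

\begin{proof}
Let $\F'$ be the fiber, over the inclusion, of the restriction map
\begin{equation}\label{eq:res}
\Map_*^G(S^V,Q_GS^W)\to\Map_*^G(S^{V^\T},Q_GS^W),
\end{equation}
where $Q_G$ denotes equivariant $\Omega^\infty\Sigma^\infty$. The pair $(S^V,S^{V^\T})$ has only free cells $G\times D^p$, with $p\le\dim V-1$. The underlying map of $S^W\to Q_GS^W$ is $(2\dim W-1)$-connected. So $\F\to\F'$ is $(2\dim W-\dim V)$-connected, and
\[
2\dim W-\dim V=\dim W+n-4k\ge4 .
\]

The map \eqref{eq:res} is $\Omega^\infty$ of the map $(S^\xi)^G\to(S^{W'})^G$, where $W'=\Rt^n\oplus\HH^{a-k}$. The fiber of the latter map is $(S(\HH^a)_+\wedge S^\xi)^G=T^{(4a-2)}$. The remaining cells of $T$ have dimension at least $n+5$, so this fiber has the same $\pi_0$ and $\pi_1$ as $T$. By the long exact sequence, it now suffices to show that $\pi_p^G(S^\xi)\to\pi_p^G(S^{W'})$ is onto for $p=1,2$.

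The tom Dieck splitting \cite[Chapter V]{LMS} writes $\pi_p^G(S^{W'})$ naturally as a sum over conjugacy classes of closed subgroups $J$. The summand for $J$ is $\pi_p$ of the homotopy orbits, under the Weyl group of $J$, of a suspension of $S^{(W')^J}$. If $J\subset\T$, then $\dim(W')^J\ge n\ge3$, and the summand is zero. If $J\not\subset\T$, then $(W')^J=0$. Hence every element of $\pi_p^G(S^{W'})$ is the product of some $y\in\pi_p^G(S^0)$ with the inclusion $S^0\to S^{W'}$. This product is the image of $y[f_0]$.
\end{proof}

Over the 2-skeleton $\RP^2$ of $BG$, the bundle $\HH$ is trivial and $\Rt$ is the tautological line bundle. So $T^{(2)}=\Sigma^{-4k}\RP^{n+3}/\RP^n$. In projective space the $r$-cell is attached to the $(r-1)$-cell with degree $1+(-1)^r$, and $Sq^2t^{n+1}=\binom{n+1}2t^{n+3}$. This gives the following table.
\begin{equation}\label{eq:cells}
\begin{array}{c|l|c}
(k,n)&T^{(2)}&\dim e_4\\\hline
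(1,3)&(S^0\vee S^1)\cup_{(0,2)}e^2&4\\
(1,4)&(S^1\cup_2e^2)\cup e^3&5\\
(2,6)&(S^{-1}\cup_2e^0)\cup_\eta e^1&3\\
(3,9)&(S^{-2}\vee S^{-1})\cup_{(\eta,2)}e^0&2
\end{array}
\end{equation}

\subsection{Path components}

\begin{lemma}\label{lem:components}
The spaces $\F_{1,4}$ and $\F_{2,6}$ are path connected. If $f\in\F_{1,3}$ and $f'\in\F_{2,6}$, then $[f][f']=\mu^3$.
\end{lemma}

\begin{proof}
By \eqref{eq:cells}, $\pi_0T_{1,4}=0$. The group $\pi_0(S^{-1}\cup_2e^0)$ is generated by $\eta$ on the bottom cell, so $\pi_0T_{2,6}=0$ as well. Lemma~\ref{lem:stable} gives the first assertion, and hence $[f']=\mu^2$.

We have $[f]=\mu+y$ with $y\in\pi_0T_{1,3}$, and this group is generated by the bottom cell. By (M), $y\mu^2$ is a multiple of $\eta^2$ on the bottom cell of $T_{3,9}$. This class is zero, because $(\eta^2,0)$ is the composite of $\eta$ with the attaching map $(\eta,2)$.
\end{proof}

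\subsection{A character of the fundamental group}

Let $g_s$ be a loop generating $\pi_1SO(n)=\Z/2$. For $f\in\F$, let $x(f)\in\pi_1T$ be the class of the loop $g_s\circ f$. The action of $g_s$ on $S^{n\Rt}$ defines a class $\tilde\eta\in\pi_1^G(S^0)$. This class is independent of $n$, is killed by 2, and has underlying class $\eta$. In $\pi_1^G(S^\xi)$ we have
\begin{equation}\label{eq:x}
x(f)=\tilde\eta\,[f].
\end{equation}
Write $x_{k,n}=x(f_0)$.

\begin{lemma}\label{lem:first}
The class $x_{1,4}$ generates $\pi_1T_{1,4}=\Z/2$. The class $x_{1,3}$ is the image of an element $\tilde x\in\pi_1T^{(1)}_{1,3}$ that has odd degree on $e_1$.
\end{lemma}

\begin{proof}
The group $\pi_1T_{1,4}$ is read off from \eqref{eq:cells}. Suppose that $x_{1,4}=0$. Then the bundle over $S^2$ with fiber $\F_{1,4}$ and clutching function $g_s$ has a section. This is a twisted monopole map with $\alpha=0$ and $w_2(H)\ne0$. It contradicts Proposition~\ref{prop:div} with $\Lambda$ trivial.

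By \eqref{eq:cells}, $\pi_1T_{1,3}=\pi_1T^{(2)}_{1,3}=\Z/2\oplus\Z/2$. The generators are $\eta$ on $e_0$ and the sphere $e_1$. The class $x_{1,4}$ is the product of $x_{1,3}$ with the inclusion $S^0\to S^{\Rt}$. This inclusion is nonequivariantly null, so by (M) it kills every class coming from $e_0$. Hence $x_{1,3}$ has a nonzero $e_1$-component.
\end{proof}

\begin{proposition}\label{prop:chi}
For $(k,n)=(1,4)$, $(2,6)$ and $(3,9)$, there is a distinguished homomorphism $\chi\colon\pi_1T\to\Z/2$ with $\chi(x_{k,n})=1$. It is independent of $a$ and $m$, and invariant under $\pi_0\Gamma$.
\end{proposition}

\begin{proof}
For $(1,4)$, take the unique nonzero homomorphism and apply Lemma~\ref{lem:first}.

\emph{The case $(2,6)$.} Restriction to $\T$ gives a map
\[
T\to T'=(EG_+\wedge S^\xi)^\T .
\]
Here $T'$ is the sevenfold suspension of the Thom spectrum of $-4\mathcal O(1)$ over $\CP^\infty$. It has cells in dimensions $-1,1,3,\dots$. The first two cells split, since $w_2(-4\mathcal O(1))=0$. Thus $\pi_1T'=\Z/2\oplus\Z$.

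By \eqref{eq:x}, $x_{2,6}=\tilde\eta\mu^2$ is killed by 2 and has underlying class $\eta^3\ne0$. So its image in $\pi_1T'$ is the element of order two. Define $\chi$ by composing with a projection $\pi_1T'\to\Z/2$ onto the torsion subgroup.

There are two such projections, and they differ by the mod 2 Hurewicz map. The mod 2 Hurewicz map vanishes on $\pi_1T$, because the 1-dimensional cell of $T$ is attached by $\eta$. So $\chi$ does not depend on the projection. Finally, $O(m)\times O(n)$ acts on $\pi_1T'$ by signs, since $\T$ acts trivially on $\Rt$. Hence $\chi$ is invariant.

\emph{The case $(3,9)$.} By \eqref{eq:cells}, there is an exact sequence
\[
\pi_2^s\xrightarrow{(\eta,2)}\pi_3^s\oplus\pi_2^s\to\pi_1T^{(2)}\to\pi_1^s\xrightarrow{(\eta,2)}\pi_2^s\oplus\pi_1^s .
\]
The last map is injective, and the first sends $\eta^2$ to $(12\nu,0)$. Therefore
\[
A:=\pi_1T^{(2)}=\Z/12\oplus\Z/2,
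\]
with generators $\nu$ on $e_0$ and $\eta^2$ on $e_1$. The cell $e_4$ has dimension 2, and all later cells have larger dimension. So $\pi_1T=A/\langle\varphi\rangle$, where $\varphi=(p,q)$ is the attaching map of $e_4$.

In $H^*(BG)$ we have $w(10\Rt-3\HH)=(1+t)^{10}(1+v)^{-3}$. Since $t^3=0$, its term of degree four is $v\ne0$. Thus $Sq^4$ is nonzero on the Thom class of $T$. This operation detects $\nu$ on $e_0$, and it does not detect classes that factor through the sphere $e_1$. Hence $p$ is odd, and
\[
\pi_1T\otimes\Z/2=(\Z/2)^2/\langle(1,q)\rangle\cong\Z/2 .
\]
Let $\chi$ be the unique nonzero homomorphism. By uniqueness it is invariant, and it satisfies $\chi(0,1)=1$.

It remains to locate $x_{3,9}$. By \eqref{eq:x} and the injectivity in Lemma~\ref{lem:stable}, $x_{3,9}=x_{1,3}\,\mu^2$ in $\pi_1T$. So $x_{3,9}$ is the image of $\tilde x\mu^2\in\pi_1T^{(1)}$, with $\tilde x$ as in Lemma~\ref{lem:first}. Let $(p',q')\in A$ be the image of $\tilde x\mu^2$.

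The class $\tilde x$ has odd degree on $e_1$, and $\mu^2$ has underlying class $\eta^2$. So (M) gives $q'=1$. The image of $\tilde x$ in $\pi_1T^{(2)}_{1,3}$ is killed by 2, and multiplication by $\mu^2$ maps this group to $A$. So $2p'=0$ in $\Z/12$, which forces $p'$ to be even. We conclude that $\chi(x_{3,9})=\chi(0,1)=1$.
\end{proof}

\begin{remark}\label{rem:other}
The space $\F_{3,9}$ has exactly one other component. Indeed, \eqref{eq:cells} shows that $\pi_0T_{3,9}=\Z/2$, generated by the class $y$ of $\eta$ on $e_1$. The product $\tilde\eta y$ comes from $T^{(1)}$, is killed by 2, and has $e_1$-component $\eta^2$. As above, $\chi(\tilde\eta y)=1$. The 2-primary part of $\pi_1T_{3,9}$ is $\Z/2$, so $x(f)=x_{3,9}+\tilde\eta y=0$ whenever $[f]=\mu^3+y$.

Hence there is a twisted monopole map of type $(3,9)$ over $S^2$ with $\alpha=0$ and $w_2(H)\ne0$. The splitting hypothesis in (III) serves only to exclude the class $\mu^3+y$. We do not know whether any 4-manifold realizes this class.
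\end{remark}

\section{Construction of the trivialization}\label{sec:triv}

In this section $(k,n)$ is $(1,4)$, $(2,6)$ or $(3,9)$. Put $\varepsilon=0$ in the first case and $\varepsilon=1$ in the other two, and set
\[
c=w_2(H)+\varepsilon\,w_1(H)^2+k\alpha\in H^2(B\Gamma).
\]
We realize $c$ by a central extension $\widehat\Gamma$ of $\Gamma$. Pull back $Pin^+(n)$ if $\varepsilon=0$, or $Pin^-(n)$ if $\varepsilon=1$. If $k$ is odd, take the Baer sum of the result with $\widetilde\Gamma$.

By a \emph{trivialization of $c$} we mean a lift to $\widehat\Gamma$. For even $k$ this is a pin structure on $H$. For odd $k$ it is an isomorphism between the gerbe of lifts to $\widetilde\Gamma$ and the gerbe of pin structures on $H$.

The map $f_0$ is fixed by a subgroup
\[
K=SO(3)\times\Z/2\times O(m)\subset\Gamma .
\]
The factor $SO(3)=Sp(1)/\{\pm1\}$ acts by left multiplication on every copy of $\HH$, and by conjugation on the $k$ copies of $\Imag\HH$. For $k=1$, the factor $\Z/2$ reflects the last coordinate of $\Rt^4$. For $k=2,3$, it exchanges the first two factors $\mu$, in both source and target. In each case its generator has determinant $-1$ on $\Rt^n$. So $\pi_0K\to\pi_0\Gamma$ is bijective. In particular $\Gamma$ preserves $\F_0$, and we can form
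\[
\U=E\Gamma\times_\Gamma\F_0 .
\]
The fixed point $f_0$ lifts the map $BK\to B\Gamma$ to $\U$.

\begin{lemma}\label{lem:kernel}
The kernel of $H^2(B\Gamma)\to H^2(BK)$ is $\{0,c\}$.
\end{lemma}

\begin{proof}
The group $(Sp(a)\times Sp(a-k))/\{\pm1\}$ is connected, with fundamental group $\Z/2$. So $H^2(B\Gamma)$ has the basis
\[
\alpha,\quad w_1(H)^2,\quad w_1(H)w_1(U),\quad w_1(U)^2,\quad w_2(U),\quad w_2(H).
\]
Let $\Lambda$ and $L$ be the tautological bundles of $SO(3)$ and $\Z/2$, and put $s=w_1(L)$. Over $BK$ we have $\alpha=w_2(\Lambda)$. In the three cases, $H$ is respectively
\[
\Lambda\oplus L,\qquad \Lambda\oplus(\Lambda\otimes L),\qquad \Lambda\oplus(\Lambda\otimes L)\oplus\Lambda .
\]
Thus $w_1(H)=s$ and $w_2(H)=k\,w_2(\Lambda)+\varepsilon s^2$. The first five basis elements remain independent, and $c$ restricts to zero.
\end{proof}

The restriction of $\widehat\Gamma$ to $K$ is pulled back from an extension of $SO(3)\times\Z/2$ that does not depend on $a$ or $m$. By Lemma~\ref{lem:kernel} this extension splits, and it does so in exactly two ways. We fix one splitting for each of the three types. This is the sign mentioned in Remark~\ref{rem:canonical}. We call the resulting trivialization of $c$ over $BK$ \emph{standard}.

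The $\Gamma$-bundle over $\U$ is trivial over the fiber $\F_0$. So a trivialization of $c$ over $\U$ restricts to a double cover of $\F_0$, that is, to a class in $H^1(\F_0)$. By Lemma~\ref{lem:stable} we may regard $\chi$ as such a class.

\begin{proposition}\label{prop:universal}
Up to isomorphism, there is a unique trivialization of $c$ over $\U$ that restricts to $\chi$ on $\F_0$ and is standard on $BK$. It is compatible with suspension.
\end{proposition}

\begin{proof}
The Serre spectral sequence of $\F_0\to\U\to B\Gamma$ gives the exact sequence
\begin{equation}\label{eq:serre}
0\to H^1(B\Gamma)\to H^1(\U)\to H^1(\F_0)^{\pi_0\Gamma}\xrightarrow{\ \tau\ }H^2(B\Gamma)\to H^2(\U).
\end{equation}
The class $\chi$ is invariant by Proposition~\ref{prop:chi}. Its transgression $\tau(\chi)$ vanishes on $\U$, and hence on $BK$. On the sphere $S^2\to B\Gamma$ with clutching function $g_s$, the class $\tau(\chi)$ takes the value $\chi(x_{k,n})=1$. Lemma~\ref{lem:kernel} therefore gives $\tau(\chi)=c$. In particular $c$ has a trivialization over $\U$.

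Choose one, and let $\chi'$ be its restriction to $\F_0$. The trivialization defines a map from our fibration to the path fibration of $K(\Z/2,2)$, so $\tau(\chi')=c$. By \eqref{eq:serre}, the class $\chi-\chi'$ extends over $\U$. We can therefore change the trivialization so that $\chi'=\chi$. The remaining freedom is $H^1(B\Gamma)$, which restricts isomorphically to $H^1(BK)$. This proves existence and uniqueness.

A suspension by bundles of ranks $a'$ and $m'$ is classified by a map to
\[
\U_1=E\Gamma_1\times_{\Gamma_1}\F_0,\qquad
\Gamma_1=\bigl(\widetilde\Gamma\times Sp(a')\times O(m')\bigr)/\{\pm1\}.
\]
The space $\U_1$ maps to the spaces $\U$ for $(a,m)$ and for $(a+a',m+m')$. The two pulled-back trivializations agree on $\F_0$, because $\chi$ is defined on stable classes. Both are standard on $B(K\times O(m'))$. Since $K\times O(m')\to\Gamma_1$ is bijective on $\pi_0$, the uniqueness argument above shows that they are isomorphic.
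\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

We use Bauer's connected sum theorem \cite[Theorem 1.1]{Bau} in its $Pin(2)$-equivariant form (see \cite{Bau2,Lin}). It states that, for closed spin 4-manifolds $Y$ and $Z$ with $b_1=0$, the $G$-equivariant stable class of the monopole map of $Y\#Z$ is the product of the classes of $Y$ and $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $B$ be a finite complex of dimension at most 2. Proposition~\ref{prop:fda} gives a twisted monopole map $(P,f)$. We claim that $f$ takes values in $P\times_\Gamma\F_0$.

In cases (I) and (II), $\F=\F_0$ by Lemma~\ref{lem:components}. In case (III), the connected sum theorem and Lemma~\ref{lem:components} show that the class of each fiber is $\mu^3$ in a suitable frame. By Lemma~\ref{lem:stable}, the map lies in $\F_0$ in that frame. Since $\F_0$ is $\Gamma$-invariant, the same holds in every frame.

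Thus $(P,f)$ is classified by a map $B\to\U$. Pull back the trivialization of Proposition~\ref{prop:universal}. The result is an isomorphism or trivialization of gerbes as in the theorem. By Propositions~\ref{prop:fda} and~\ref{prop:universal}, its isomorphism class is independent of all choices and is compatible with pullback.

For a general CW complex $B$, let $B'$ run through the finite subcomplexes of the 2-skeleton. Our coefficients form a field, so $H^2(B)\to\varprojlim H^2(B')$ is injective and $H^1(B)\to\varprojlim H^1(B')$ is bijective. The first fact shows that $c$ has a trivialization over $B$. The second shows that exactly one isomorphism class of trivializations restricts to the distinguished class on every $B'$. Compatibility with pullback follows by cellular approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Part (2) is contained in (II). For (1) and (3) we argue as in \cite[Section 6]{Ad1}. A local lift of the family gives a local spin structure on $T_B\X$. By Theorem~\ref{thm:main} it also gives a local pin structure on $\Hp$. Together these give a local pin structure on $T_B\X\oplus\pi^*\Hp$. The automorphism $-1$ of the lift acts as $-1$ on both structures, and hence trivially on their sum. So the local pin structures glue.
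\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dehn}]
As in \cite{KM}, an isotopy from the twist to the identity gives a loop of diffeomorphisms of $X$ that fix a point, whose derivatives there generate $\pi_1SO(4)$. Clutching along this loop gives a family over $S^2$ with $\alpha\ne0$. The bundle $\Hp$ is a maximal positive subbundle of the trivial bundle with fiber $H^2(X;\R)$. It is trivial, because the space of maximal positive subspaces is contractible. This contradicts Theorem~\ref{thm:main}.
\end{proof}

The examples needed for the other two theorems come from involutions. Let $\iota$ be an orientation-preserving involution of a simply connected spin 4-manifold $X$, and suppose that $\iota$ fixes a surface. Choose an invariant metric, and let $r(\iota)$ be the dimension of the $(-1)$-eigenspace of $\iota$ on $\Hp(X)$.

Consider the family $S^N\times_{\Z/2}X\to\RP^N$. Let $L$ be the tautological line bundle, and put $s=w_1(L)$ and $r=r(\iota)$. Then $\Hp=L^{\oplus r}\oplus\R^{b^+-r}$. A point of the fixed surface gives a section, along which
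\[
T_B\X=L^{\oplus2}\oplus\R^2,\qquad \Lambda^+T_B\X=L^{\oplus2}\oplus\R .
\]
Consequently
\begin{equation}\label{eq:vector}
(w_1^2,\,w_2,\,\alpha)=\Bigl(r,\tbinom r2,1\Bigr)\,s^2 .
\end{equation}

\begin{lemma}\label{lem:involutions}
For $k\ge0$, every integer in $[\,2k-\lfloor k/2\rfloor,\ 2k+l\,]$ equals $r(\iota)$ for such an involution of $X_{k,l}$. For $k<0$, four consecutive integers occur.
\end{lemma}

\begin{proof}
Start with the rotation of $S^4$ that fixes a 2-sphere. We can form equivariant connected sums at points of fixed surfaces, and $r$ is additive under this operation.

The covering involution of $K3$, viewed as a double cover of $\CP^2$, has $r=2$. On $S^2\times S^2$, a half-turn of one factor has $r=0$, and the product of two reflections has $r=1$. We may also attach two copies of $K3$ at a free orbit, which adds 3 to $r$. Using $p$ such pairs gives $r=2k-p+q$, for any $0\le p\le\lfloor k/2\rfloor$ and $0\le q\le l$.

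For $k<0$, take a plane sextic with $d$ nodes, where $0\le d\le3$, and blow up the nodes. The double cover branched along the proper transform is a $K3$ surface. The invariant part of its anti-self-dual harmonic forms has dimension $d$. So $r=19-d$ for the reversed orientation. Now vary $d$ in one summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It suffices to prove the vanishing after pulling back along each map $u\colon B'\to\X$ from a finite complex. Put $\Lambda=u^*\Lambda^+T_B\X$. Then
\[
w_2(\Lambda)=u^*w_2(T_B\X)=(\pi u)^*\alpha .
\]
Apply Propositions~\ref{prop:fda} and~\ref{prop:div} to the family $(\pi u)^*\X$ and the bundle $\Lambda$.

For the last assertion, use the involution of $X_{1,l}$ with $r=2+l$, over $\RP^N$ with $N\ge l$. Along the section, $\pi^*\Hp-\Lambda^+T_B\X$ equals $L^{\oplus l}$. Its class in degree $l=b^+-3$ is $s^l\ne0$.
\end{proof}

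\begin{proof}[Proof of Theorem~\ref{thm:class}]
(1) The relations in the first two rows hold because $\Hp$ has rank 0 or 1. Those in the third row are due to Adachi \cite{Ad1}. They also follow from Propositions~\ref{prop:fda} and~\ref{prop:div}, applied over finite subcomplexes of the 2-skeleton. The next three rows follow from Theorem~\ref{thm:main}.

These six rows are exactly the cases with $k\ge0$ and $\lfloor k/2\rfloor+l\le1$. In each of them, the listed relations bound the dimension of the span of $w_1^2$, $w_2$, $\alpha$ by $1+\lfloor k/2\rfloor+l$.

Conversely, the vectors $(r,\binom r2,1)$ for three consecutive values of $r$ have determinant $\pm1$, so they are independent mod 2. By \eqref{eq:vector} and Lemma~\ref{lem:involutions}, the span has dimension at least $\min\{3,\,1+\lfloor k/2\rfloor+l\}$ for $k\ge0$, and dimension 3 for $k<0$. Hence there are no further relations.

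(2) If $4\mid r$, then $\Hp$ is orientable over $\RP^2$. By \eqref{eq:vector}, $w_2(T_B\X\oplus\pi^*\Hp)$ then restricts to $s^2\ne0$ on the section. So it suffices to find an involution with $4\mid r$. Lemma~\ref{lem:involutions} provides one if $k<0$. For $k\ge0$ it provides
\begin{itemize}
\item $r=2k$, if $k$ is even;
\item $r=2k+2$, if $k$ is odd and $l\ge2$;
\item $r=2k-2$, if $k$ is odd and $k\ge5$.
\end{itemize}

Only $(k,l)=(3,1)$ remains. By Freedman's classification, $X_{3,1}$ is homeomorphic to $K3\#E(4)$. The surface $E(4)$ is a double cover of $\CP^1\times\CP^1$ branched along a curve of bidegree $(4,8)$ \cite[Section 7.3]{GS}. Its covering involution has $r=7-1=6$. The equivariant connected sum with $K3$ has $r=8$.
\end{proof}

\end{document}
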